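\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\emR}{\mathscr{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\md}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
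\newcommand{\hW}{\widehat{W}}
\newcommand{\tw}{\widetilde{w}}

\title{Interface fluctuations for $1$D stochastic Allen-Cahn equation\\ via a moving frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the diffusion limit for the interface of the $1$D Allen-Cahn equation with a small, slowly modulated space-time white noise. It covers every positive power of the noise strength, and yields the main theorem of Xu, Zhao and Zhou \cite{XZZ24}, which extends that of Funaki \cite{Fun95}.

We observe the solution from a frame whose position solves an ordinary differential equation. In this frame the equation is a contraction that commutes with reflection. The potentially divergent part of the drift then has mean zero, to all orders in the noise at once, and the limiting drift comes from one Gaussian covariance. No correctors, derivatives of the deterministic flow or coupling construction are needed.
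\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article concerns the motion, over long times, of the interface in the equation
\begin{equation}\label{e:main}
\partial_t u_\eps=\Delta u_\eps+f(u_\eps)+\eps^\gamma a_\eps\dot W\qquad\text{on }\RR^+\times\RR\;.
\end{equation}
The exponent $\gamma>0$ is fixed, $W$ is a cylindrical Wiener process on $\lL^2(\RR)$ with filtration $(\fF_t)$, and $a_\eps(x)=a(\sqrt\eps x)$ with $a\in\cC_c^\infty((-1,1))$. The hypotheses on $f$ are those of \cite{XZZ24}.

\begin{assumption}\label{as:f}
The function $f$ is odd and smooth, and it is bounded together with each of its derivatives. Its only zeros are $0$ and $\pm1$, and $f'(\pm1)<0<f'(0)$.
\end{assumption}

By a solution we mean the usual mild solution, which is almost surely continuous and bounded on $[0,T]\times\RR$ for each $T$. Without noise, \eqref{e:main} has a standing wave $m$, the increasing odd function with
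\[
m''+f(m)=0\;,\qquad m(\pm\infty)=\pm1\;.
\]
Its translates $m_\theta=m(\cdot-\theta)$ form a curve $\mM$ of equilibria, along which the noise moves the solution.

Displacements of order one occur at times of order $\eps^{-2\gamma}$ and are asymptotically Brownian, as Brassesco, De Masi and Presutti showed in a closely related setting \cite{BDMP95}. The variation of $a_\eps$ is felt only at times of order $\eps^{-2\gamma-1}$. On that scale Funaki \cite{Fun95} derived a limiting SDE for $\gamma>5$, by applying It\^o's formula to the asymptotic phase $\zeta$ of the deterministic flow. Two methods are known to reach all $\gamma>0$. Brassesco, Butt\`a, De Masi and Presutti \cite{BBDMP98} construct a coupling of solutions modulo translations. Xu, Zhao and Zhou \cite{XZZ24} add about $1/(4\gamma)$ correctors to $\zeta$, and control them through Fr\'echet derivatives of the flow of arbitrarily high order.

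Our purpose is to give a simpler proof of \cite[Theorem~1.2]{XZZ24}. To state it, let $p_t(x,y)$ be the kernel of $e^{-t\aA}$, where $\aA=-\Delta-f'(m)$. Put $\phi=m'/\|m'\|_{\lL^2}^2$ and
\begin{equation}\label{e:alpha}
\alpha_1=\frac1{\|m'\|_{\lL^2}}\;,\qquad
\alpha_2=-\int_0^\infty\Big(\int_{\RR^2}y\,p_t(x,y)^2f''(m(x))\,\phi(x)\,\md x\,\md y\Big)\md t\;.
\end{equation}
Appendix~\ref{sec:constants} shows that the time integral converges, and that these are the constants which \cite{XZZ24} defines in terms of $\zeta$.

\begin{thm}\label{thm:main}
Let $0<\kappa<\gamma$ and $\xi_0\in\RR$. Let $u_\eps$ solve \eqref{e:main} with $u_\eps[0]=m_{\xi_0/\sqrt\eps}$, and write $v_\eps[t]=u_\eps[\eps^{-2\gamma-1}t]$. There are continuous real processes $\xi^\eps$ with the following two properties.
\begin{enumerate}
\item Given $T,N>0$, uniformly in $\eps\in(0,1)$,
\[
\PP\Big(\sup_{t\le T}\|v_\eps[t]-m_{\xi^\eps_t/\sqrt\eps}\|_{\lL^\infty}>\eps^{\gamma-\kappa}\Big)\lesssim\eps^N\;.
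\]
\item Given $T>0$, as $\eps\to0$ the law of $\xi^\eps$ on $\cC([0,T],\RR)$ converges to that of the solution, started at $\xi_0$, of the It\^o equation
\begin{equation}\label{e:sde}
\md\xi_t=\alpha_1a(\xi_t)\,\md B_t+\alpha_2\,a(\xi_t)a'(\xi_t)\,\md t\;,
\end{equation}
where $B$ is a standard Brownian motion.
\end{enumerate}
\end{thm}

The process we use is $\xi^\eps_t=\sqrt\eps\,\theta_{\eps^{-2\gamma-1}t}$, where $\theta$ solves the pathwise ODE
\begin{equation}\label{e:theta}
\dot\theta_t=-\int_\RR u_\eps(t,x)\,\phi(x-\theta_t)\,\md x\;,\qquad\theta_0=\xi_0/\sqrt\eps\;.
\end{equation}
On bounded time intervals the right-hand side is globally Lipschitz in $\theta$. Hence $\theta$ exists for all times, and is adapted and $\cC^1$. The first assertion of Theorem~\ref{thm:main} is contained in the next statement.

\begin{thm}\label{thm:close}
In the setting of Theorem~\ref{thm:main}, for all $N,N'>0$,
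\[
\PP\Big(\sup_{t\le\eps^{-N}}\|u_\eps[t]-m_{\theta_t}\|_{\lL^\infty}>\eps^{\gamma-\kappa}\Big)\lesssim\eps^{N'}\;.
\]
\end{thm}

The strategy is to study $u_\eps(t,\cdot+\theta_t)$. Since $\theta$ is adapted, the noise is still white in this frame. Since $\theta$ is differentiable, the change of frame creates no It\^o correction, although $u_\eps$ is rough in space. Finally, \eqref{e:theta} damps the translation mode, so the linearized operator becomes strictly positive. The deviation from $m$ is therefore given by a Banach fixed point, uniformly in time. Both theorems follow from this fixed point. Apart from textbook facts on stochastic integrals and Schr\"odinger operators, the proof is self-contained.

\medskip

Several ingredients come from earlier work.

\medskip
\textbf{Phase tracking.} The ODE \eqref{e:theta} is the gradient-descent phase of Stannat \cite{Sta13} and Kr\"uger and Stannat \cite{KS14,KS17}. In \cite{KS17} it is used for a first-order expansion in the noise on fixed time intervals. Hamster and Hupkes \cite{HH20} work in a co-moving frame, with a semimartingale phase and spatially correlated noise, and compute noise-induced corrections to the speed. What we add is that the differentiable phase turns the white noise problem into a contraction, precise enough to identify the drift on the scale $\eps^{-2\gamma-1}$.

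\medskip
\textbf{Symmetry.} All proofs of Theorem~\ref{thm:main} use that $f$ is odd; without this, a drift can appear already on the scale $\eps^{-2\gamma}$ \cite{BB98}. Closest to ours in spirit is \cite{BBDMP98}, to which we owe the idea that the solution forgets its past modulo translations. Here this loss of memory is a consequence of the Lipschitz bound for the fixed point.

\medskip
\textbf{Others.} The supremum bound in Section~\ref{sec:close} uses the factorization method of \cite{DPKZ87}. Funaki's approach has recently been extended to a singular noise \cite{XZ25} and to pushed fronts with Wright-Fisher noise \cite{EFHP26}. We do not treat those models.

\subsection*{Notations}

We write $u[t]$ or $u_t$ for $u(t,\cdot)$, and $\br{\cdot,\cdot}$ for the integral of a product over $\RR$. We abbreviate
\[
\sigma=\eps^\gamma,\qquad\delta=\sqrt\eps,\qquad\eta=\eps^{\gamma-\kappa},\qquad T_\eps=(\sigma\delta)^{-2},\qquad L=|\log\eps|^2.
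\]
Constants in $\lesssim$ never depend on $\eps$. Probability bounds are trivial for $\eps$ bounded away from $0$, so we always take $\eps$ small. For a function $h$ on $\RR$, set
\[
\ell(h)=\br{h,\phi}\;,\qquad\nN(h)=f(m+h)-f(m)-f'(m)h\;,\qquad(\emR h)(x)=-h(-x)\;.
\]
The orthogonal projection onto $m'$ is $\pP h=\ell(h)m'$. We put $\bB=\aA+\pP$. Since $\aA m'=0$, the kernel of $e^{-t\bB}$ is
\begin{equation}\label{e:k}
k_t(x,y)=p_t(x,y)-(1-e^{-t})\,m'(x)\phi(y)\;.
\end{equation}
The kernel of $e^{t\Delta}$ is denoted by $q_t(x-y)$. Stochastic convolutions are taken in their continuous versions.

\subsection*{Organization of the article}

Section~\ref{sec:conv} sets up the moving frame and states the estimate on the drift, Theorem~\ref{thm:drift}. It then deduces Theorem~\ref{thm:main} from Theorems~\ref{thm:close} and~\ref{thm:drift}. Section~\ref{sec:det} constructs the fixed point, and Section~\ref{sec:drift} proves Theorem~\ref{thm:drift}. Section~\ref{sec:close} proves Theorem~\ref{thm:close}, using only Lemma~\ref{lem:frame} and Section~\ref{sec:det}. The appendix evaluates the constants.

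\section{Convergence}\label{sec:conv}

\subsection{Overview of the proof}

Let
\[
w(t,x)=u_\eps(t,x+\theta_t)-m(x)\;,\qquad b(t,x)=a\big(\delta\theta_t+\delta x\big)\;.
\]
As $\ell(m)=0$, equation \eqref{e:theta} reads $\dot\theta=-\ell(w)$. We will show that, with a new white noise $\partial_t\hW$,
\begin{equation}\label{e:formal}
\partial_tw=-\bB w+\nN(w)-\ell(w)\,\partial_xw+\sigma b\,\partial_t\hW\;.
\end{equation}
Testing against $\phi$ shows that $\theta$ is, up to a negligible term, a martingale minus $\int g(w_r)\,\md r$, where
\begin{equation}\label{e:g}
g(h)=\ell\big(\nN(h)\big)+\ell(h)\br{h,\phi'}\;.
\end{equation}
The size of $g(w)$ is $\sigma^2$. Its contribution to $\xi^\eps$ could thus be as large as $\delta T_\eps\sigma^2=\eps^{-1/2}$. This is the divergence which the correctors of \cite{XZZ24} remove, one power of $\sigma^2$ at a time.

We compare $w$ instead with the solution of the full nonlinear equation \eqref{e:formal} for a constant $b$. The law of that solution is invariant under $\emR$, while $g\circ\emR=-g$, so its drift has mean exactly zero. The true $b$ differs from a constant by about $\delta a'x$. This changes $w$ by order $\sigma\delta$, and hence $g(w)$ by order $\sigma^2\delta$, which is the size of the limiting drift. So only the leading term of this change has to be computed.

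\subsection{Construction of the moving frame}

For $\psi\in\lL^2(\RR)$ define $\hW_t(\psi)=\int_0^t\br{\psi(\cdot-\theta_r),\md W_r}$. Translations are isometries of $\lL^2$, so L\'evy's characterization shows that $\hW$ is an $(\fF_t)$-cylindrical Wiener process. For predictable $\beta$ with $|\beta(r,y)|\le C(1+|y|)$, and for bounded $h$, put
\begin{align*}
Z[\beta](t,x)&=\sigma\int_0^t\!\!\int_\RR k_{t-r}(x,y)\,\beta(r,y)\,\hW(\md r,\md y)\;,\\
\Gamma(h)(t,x)&=\int_0^t\!\!\int_\RR\Big(k_{t-r}(x,y)\,\nN(h_r)(y)+\partial_yk_{t-r}(x,y)\,\ell(h_r)\,h_r(y)\Big)\md y\,\md r\;.
\end{align*}
These integrals converge by Lemma~\ref{lem:kernel} below. We write $Z=Z[b]$.

\begin{lem}\label{lem:frame}
Almost surely $w=Z+\Gamma(w)$, and for all $t\ge0$,
\begin{equation}\label{e:phase}
\theta_t=\theta_0+\ell(w_t)-\int_0^tg(w_r)\,\md r-\sigma\int_0^t\br{b_r\phi,\md\hW_r}\;.
\end{equation}
\end{lem}

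\begin{proof}
Let $(\psi_r)$ be a deterministic $\cC^1$ curve of Schwartz functions. Then $\varphi_r=\psi_r(\cdot-\theta_r)$ is an adapted $\cC^1$ curve, and $u=u_\eps$ satisfies
\[
\md\br{u_r,\varphi_r}=\big(\br{u_r,\partial_r\varphi_r+\varphi_r''}+\br{f(u_r),\varphi_r}\big)\md r+\sigma\br{a_\eps\varphi_r,\md W_r}\;.
\]
To see this, split the increment over a short interval $[r,r']$ as $\br{u_{r'}-u_r,\varphi_r}+\br{u_{r'},\varphi_{r'}-\varphi_r}$. Apply the weak form of \eqref{e:main} to the first term, where $\varphi_r$ is $\fF_r$-measurable. Then sum over a partition and let its mesh tend to zero.

Now shift $x$ by $\theta_r$. Using $m''=-f(m)$, $\dot\theta=-\ell(w)$ and $\ell(w)\br{m,\psi'}=-\br{w,\pP\psi}$, we obtain
\[
\md\br{w_r,\psi_r}=\big(\br{w_r,(\partial_r-\bB)\psi_r}+\br{\nN(w_r),\psi_r}+\ell(w_r)\br{w_r,\psi_r'}\big)\md r+\sigma\br{b_r\psi_r,\md\hW_r}\;.
\]
Recall that $w_0=0$. The choice $\psi_r=e^{-(t-r)\bB}\psi$ with $\psi\in\cC_c^\infty$ gives $\br{w_t,\psi}=\br{Z_t+\Gamma(w)_t,\psi}$, which is the first claim. The choice $\psi_r=\phi$ gives \eqref{e:phase}, because $\bB\phi=\phi$.
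\end{proof}

Let $\chi(z)=\max(-\eta,\min(z,\eta))$, applied pointwise to functions. By Proposition~\ref{prop:Phi} below, the clipped equation
\[
\tw=Z+\Gamma\big(\chi(\tw)\big)
\]
has a unique continuous solution on every time interval $[0,S]$, and this solution is adapted. Fix $T>0$ and let
\begin{equation}\label{e:good}
\Omega_\eps=\Big\{\sup_{r\le TT_\eps+L}\|w_r\|_{\lL^\infty}\le\eta\Big\}\;.
\end{equation}
On $\Omega_\eps$ the function $w$ solves the clipped equation up to time $TT_\eps+L$, so $w=\tw$ up to that time. By Theorem~\ref{thm:close}, $\PP(\Omega_\eps^c)\lesssim\eps^N$ for every $N$. The estimate on the drift is as follows.

\begin{thm}\label{thm:drift}
Let $G_t=g(\tw_t)$. Then $\|G_t\|_{\lL^2(\Omega)}\lesssim\sigma^2$ uniformly in $t\ge0$. Moreover, as $\eps\to0$,
\begin{equation}\label{e:drift}
\sup_{0\le s\le TT_\eps}\EE\,\Big|\,\EE[G_{s+L}\,|\,\fF_s]+\sigma^2\delta\,\alpha_2\,(aa')(\delta\theta_s)\Big|=o(\sigma^2\delta)\;.
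\end{equation}
\end{thm}

\subsection{The limiting diffusion -- proof of Theorem~\ref{thm:main}}

Assertion 1 follows from Theorem~\ref{thm:close}. For Assertion 2, recall that $\xi^\eps_t=\delta\theta_{tT_\eps}$, and define the martingale
\[
M^\eps_t=-\sigma\delta\int_0^{tT_\eps}\br{b_r\phi,\md\hW_r}\;.
\]
Since $\|\phi\|_{\lL^2}=\alpha_1$, it satisfies
\begin{equation}\label{e:bracket}
\frac{\md}{\md t}[M^\eps]_t=\int_\RR a^2(\xi^\eps_t+\delta y)\,\phi^2(y)\,\md y=\alpha_1^2a^2(\xi^\eps_t)+O(\delta)\;.
\end{equation}
In this proof, $o(1)$ denotes a process whose supremum over $[0,T]$ tends to zero in probability. On $\Omega_\eps$ we have $|\ell(w_r)|\lesssim\eta$ and $|G_r|=|g(w_r)|\lesssim\eta^2$. Shifting the time integral in \eqref{e:phase} by $L$ thus changes $\xi^\eps$ by $O(\delta L\eta^2)$, and
\begin{equation}\label{e:xi1}
\xi^\eps_t=\xi_0-\delta\int_0^{tT_\eps}G_{s+L}\,\md s+M^\eps_t+o(1)\;.
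\end{equation}

We next replace $G_{s+L}$ by its conditional mean. Let $D_s=G_{s+L}-\EE[G_{s+L}|\fF_s]$, in a jointly measurable version. For each $s\in[0,L)$, the variables $(D_{s+jL})_{j\ge0}$ are martingale differences with $\lL^2(\Omega)$-norm $\lesssim\sigma^2$. By Doob's inequality,
\[
\delta\,\EE\sup_{S\le TT_\eps}\Big|\int_0^SD_s\,\md s\Big|
\le\delta\int_0^L\EE\max_{n\le TT_\eps/L}\Big|\sum_{j=0}^nD_{s+jL}\Big|\,\md s
\lesssim\delta L\sigma^2\sqrt{T_\eps/L}=\sigma\sqrt L\;,
\]
which tends to zero. Inserting \eqref{e:drift} into \eqref{e:xi1} and using $\sigma^2\delta^2T_\eps=1$, we get
\begin{equation}\label{e:xi2}
\xi^\eps_t=\xi_0+\alpha_2\int_0^t(aa')(\xi^\eps_s)\,\md s+M^\eps_t+o(1)\;.
\end{equation}

By \eqref{e:bracket}, $\EE|M^\eps_t-M^\eps_s|^4\lesssim|t-s|^2$. As $aa'$ is bounded, the pairs $(\xi^\eps,M^\eps)$ are tight in $\cC([0,T],\RR^2)$. Let $(\xi,M)$ be a limit in law. The fourth moment bound allows us to pass to the limit in the martingale property of $M^\eps$ and of $(M^\eps)^2-[M^\eps]$. Together with \eqref{e:bracket} and \eqref{e:xi2}, this shows that
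\[
M_t=\xi_t-\xi_0-\alpha_2\int_0^t(aa')(\xi_s)\,\md s
\]
is a continuous martingale with quadratic variation $\alpha_1^2\int_0^ta^2(\xi_s)\,\md s$. So $\xi$ is a weak solution of \eqref{e:sde}. The coefficients of \eqref{e:sde} are Lipschitz, so this determines the law of $\xi$. \qed

\section{Analysis of the equation in the moving frame}\label{sec:det}

\subsection{Preliminaries}

The equilibria $\pm1$ of $m''+f(m)=0$ are hyperbolic, so $m'$ and all its derivatives decay exponentially. Since $\aA m'=0$ and $m'>0$, the bottom of the spectrum of $\aA$ on $\lL^2$ is the simple eigenvalue $0$. By Weyl's theorem the essential spectrum is $[-f'(1),\infty)$. Hence $\bB\ge c_0$ for some $c_0>0$. We need a pointwise form of this gap.

\begin{lem}\label{lem:kernel}
There are $\lambda,C>0$ such that, with $H_t(z)=Ce^{-\lambda(t+|z|)}\big(1+q_{4t}(z)\big)$,
\begin{equation}\label{e:kernel}
|k_t(x,y)|+\sqrt t\,|\partial_yk_t(x,y)|\le e^{-\lambda(t+|x-y|)}H_t(x-y)
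\end{equation}
for all $t>0$ and $x,y\in\RR$.
\end{lem}

\begin{proof}
As $f'$ is bounded, $0\le p_t(x,y)\le e^{Ct}q_t(x-y)$. Differentiate Duhamel's formula
\[
p_t(x,y)=q_t(x-y)+\int_0^t\!\!\int_\RR p_{t-s}(x,z)f'(m(z))\,q_s(z-y)\,\md z\,\md s
\]
in $y$, and use $|q_s'|\lesssim s^{-1/2}q_{2s}$ and $q_s\lesssim q_{2s}$. This gives $|\partial_yp_t|\lesssim t^{-1/2}e^{Ct}q_{2t}(x-y)$. By \eqref{e:k}, the left-hand side $J$ of \eqref{e:kernel} therefore satisfies
\[
J\lesssim e^{Ct}\big(q_{2t}(x-y)+e^{-c|x-y|}\big)
\]
for some $c\in(0,1)$. For $t\le2$ this suffices, since $q_{2t}(z)\lesssim e^{-|z|}q_{4t}(z)$ in that range.

For $t\ge2$ we have $q_{2t}(z)\le e^{2t-|z|}$, so $J\lesssim e^{C't-c|x-y|}$. Also,
\[
\partial_y^jk_t(x,y)=\br{k_1(x,\cdot),\,e^{-(t-2)\bB}\partial_y^jk_1(\cdot,y)}\;,\qquad j=0,1\;,
\]
so the Cauchy-Schwarz inequality gives $J\lesssim\sqrt t\,e^{-c_0t}$. Take a geometric mean of these two bounds, with a small weight on the first. It yields $J\lesssim e^{-2\lambda(t+|x-y|)}$ for some $\lambda>0$.
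\end{proof}

We fix $\lambda$ in Lemma~\ref{lem:kernel} so small that also
\begin{equation}\label{e:lambda}
\int_\RR e^{3\lambda|x|}\big(\phi+|\phi'|\big)\,\md x<\infty\;.
\end{equation}
The scaling of the heat kernel gives
\begin{equation}\label{e:H}
\int_0^\infty\!\!\int_\RR t^{-\mu}H_t(z)^\rho\,\md z\,\md t<\infty\qquad\text{if }\rho\ge1\text{ and }\mu+\tfrac{\rho-1}2<1\;.
\end{equation}
For a random field $X$ and $t\ge0$, define
\[
\nn X_t=\sup_{r\le t,\ x\in\RR}e^{-\lambda(t-r+|x|)}\,\|X(r,x)\|_{\lL^4(\Omega)}\;.
\]
This norm discounts what happens far from the interface or long before time $t$. The exponential factor in \eqref{e:kernel} absorbs the ratio of the weights at $(r,x)$ and $(r-s,y)$, which is at most $e^{\lambda(s+|x-y|)}$. The Burkholder-Davis-Gundy (BDG) and Minkowski inequalities give
\[
\|Z[\beta](r,x)\|_{\lL^4(\Omega)}^2\lesssim\sigma^2\int_0^r\!\!\int_\RR k_s(x,y)^2\,\|\beta(r-s,y)\|_{\lL^4(\Omega)}^2\,\md y\,\md s\;.
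\]
Hence, by \eqref{e:H} with $(\mu,\rho)=(0,2)$, uniformly in $t$,
\begin{equation}\label{e:Zbound}
\nn{Z[\beta]}_t\lesssim\sigma\,\nn\beta_t\;.
\end{equation}

Finally we record the symmetries. Since $f$ and $m$ are odd, $\phi$ is even, $k_t(-x,-y)=k_t(x,y)$ and $\nN\circ\emR=\emR\circ\nN$. Moreover $\ell(\emR h)=-\ell(h)$ and $\br{\emR h,\phi'}=\br{h,\phi'}$. It follows that
\begin{equation}\label{e:sym}
g\circ\emR=-g\;,\qquad\Gamma\circ\emR=\emR\circ\Gamma\;.
\end{equation}

\subsection{The solution map}

\begin{prop}\label{prop:Phi}
Let $\eta$ be small enough. For every continuous $X:\RR^+\times\RR\to\RR$, the equation $h=X+\Gamma(\chi(h))$ has a unique continuous solution $h=\Phi(X)$. The same holds on each interval $[0,S]$, so $\Phi(X)$ on $[0,S]$ depends only on $X$ on $[0,S]$. Writing $V(X)=\Phi(X)-X$, we have:
\begin{enumerate}
\item $V(0)=0$, $\;\sup|V(X)|\lesssim\eta^2$, and $\Phi(\emR X)=\emR\Phi(X)$.
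\item For continuous random fields $X$ and $\bar X$, uniformly in $t\ge0$,
\begin{equation}\label{e:Lip}
\nn{V(X)-V(\bar X)}_t\lesssim\eta\,\nn{X-\bar X}_t\;.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Let $d=|h-\bar h|$. The function $\chi$ is $1$-Lipschitz and bounded by $\eta$, and $f''$ is bounded. Hence, pointwise,
\[
\big|\nN(\chi(h))-\nN(\chi(\bar h))\big|+\big|\ell(\chi(h))\chi(h)-\ell(\chi(\bar h))\chi(\bar h)\big|\lesssim\eta\,\big(d+\ell(d)\big)\;.
\]
By Lemma~\ref{lem:kernel}, $|\Gamma(\chi(h))-\Gamma(\chi(\bar h))|(r,x)$ is at most
\begin{equation}\label{e:pointwise}
C\eta\int_0^r\!\!\int_\RR(1+s^{-1/2})\,e^{-\lambda(s+|x-y|)}H_s(x-y)\,\big(d(r-s,y)+\ell(d_{r-s})\big)\,\md y\,\md s\;.
\end{equation}
By \eqref{e:H} with $\rho=1$, the map $\Gamma\circ\chi$ is thus $C\eta$-Lipschitz in the supremum norm. By Minkowski's inequality and \eqref{e:lambda}, it is also $C\eta$-Lipschitz for $\nn\cdot_t$. In addition, $\sup|\Gamma(\chi(h))|\lesssim\eta^2$ for every $h$.

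So for small $\eta$, the map $V\mapsto\Gamma(\chi(X+V))$ is a contraction on bounded continuous functions, on $\RR^+\times\RR$ or on $[0,S]\times\RR$. This gives existence and uniqueness. It also gives measurability of $\Phi$, as a limit of Picard iterates. Assertion 1 follows from uniqueness, \eqref{e:sym} and the oddness of $\chi$. For Assertion 2,
\[
\nn{V(X)-V(\bar X)}_t\le C\eta\,\big(\nn{X-\bar X}_t+\nn{V(X)-V(\bar X)}_t\big)\;.
\]
The last term is finite because $V$ is bounded, so it can be absorbed on the left.
\end{proof}

Note that $X$ need not be bounded. This matters below, where the noise has constant strength on the whole line.

\section{Proof of Theorem~\ref{thm:drift}}\label{sec:drift}

We have $\tw=\Phi(Z)$, and $b$ is bounded. By \eqref{e:Zbound} and \eqref{e:Lip} with $\bar X=0$, we get $\nn\tw_t\lesssim\sigma$. Since $|g(h)|\lesssim\br{h^2,\phi+|\phi'|}$, the bound $\|G_t\|_{\lL^2(\Omega)}\lesssim\sigma^2$ follows from \eqref{e:lambda}.

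To prove \eqref{e:drift}, fix $s\le TT_\eps$ and put $t=s+L$. We write $\nn\cdot=\nn\cdot_t$ and $\nu=\delta+\eta L$. Then $\sigma\le\eta\le\nu$ and $\nu\to0$. All constants below are independent of $s$.

\subsection{Freezing the noise strength}

Split $b=b^0+b^1+b^2$, where
\[
b^0(r,y)=a(\delta\theta_s)\,\one_{r>s}\;,\qquad b^1(r,y)=\delta\,a'(\delta\theta_s)\,y\,\one_{r>s}\;.
\]
Clearly $\nn{b^0}\lesssim1$ and $\nn{b^1}\lesssim\delta$. We claim that $\nn{b^2}\lesssim\delta\nu$. For $r\le s$, the function $b^2=b$ is bounded, and the weight in the norm is at most $e^{-\lambda L}\le\delta^2$. For $s<r\le t$, we have $|\theta_r-\theta_s|\lesssim\eta L$ on the event $\Omega_\eps$ of \eqref{e:good}, because $\dot\theta=-\ell(w)$. Taylor's formula then gives
\[
|b^2(r,y)|\lesssim\delta^2y^2+\delta\eta L+\one_{\Omega_\eps^c}\;.
\]
Since $\PP(\Omega_\eps^c)\lesssim\delta^8$, the claim follows. With $Z^i=Z[b^i]$, the bound \eqref{e:Zbound} yields
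\[
\nn{Z^0}\lesssim\sigma\;,\qquad\nn{Z^1}\lesssim\sigma\delta\;,\qquad\nn{Z^2}\lesssim\sigma\delta\nu\;.
\]
Let $w^0=\Phi(Z^0)$. By \eqref{e:Lip} and $V(0)=0$,
\begin{equation}\label{e:pm}
\begin{aligned}
\nn{\tw-w^0-Z^1}&=\nn{Z^2+V(Z)-V(Z^0)}\lesssim\sigma\delta\nu\;,\\
\nn{\tw+w^0-2Z^0}&=\nn{Z^1+Z^2+V(Z)+V(Z^0)}\lesssim\sigma\nu\;.
\end{aligned}
\end{equation}
In particular $\nn{w^0}\lesssim\sigma$ and $\nn{\tw-w^0}\lesssim\sigma\delta$.

The quadratic part of $g$ is given by the symmetric bilinear form
\[
Q(h,\bar h)=\tfrac12\,\ell\big(f''(m)h\bar h\big)+\tfrac12\,\ell(h)\br{\bar h,\phi'}+\tfrac12\,\ell(\bar h)\br{h,\phi'}\;.
\]
Indeed, $g(h)-Q(h,h)=\ell\big(\nN(h)-\frac12f''(m)h^2\big)$. As $f'''$ is bounded,
\begin{equation}\label{e:taylor}
\big|g(h)-g(\bar h)-Q(h+\bar h,h-\bar h)\big|\lesssim\ell\big((h^2+\bar h^2)\,|h-\bar h|\big)\;.
\end{equation}
Take $h=\tw_t$ and $\bar h=w^0_t$. By H\"older's inequality and \eqref{e:lambda}, the right-hand side has expectation $\lesssim\sigma^3\delta$. In the same way, $\EE|Q(X_t,\bar X_t)|\lesssim\nn X\,\nn{\bar X}$ for any two fields. So \eqref{e:pm} gives
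\begin{equation}\label{e:key}
\EE\,\big|G_t-g(w^0_t)-2Q(Z^0_t,Z^1_t)\big|\lesssim\sigma^2\delta\nu\;.
\end{equation}

\subsection{The conditional mean}

The increments of $\hW$ after time $s$ are independent of $\fF_s$. Given $\fF_s$, the field $Z^0$ is therefore centered and Gaussian. Its covariance is invariant under spatial reflection, because $k_r(-x,-y)=k_r(x,y)$. Thus $Z^0$ and $\emR Z^0$ have the same conditional law. By Proposition~\ref{prop:Phi} and \eqref{e:sym}, $g(\Phi(\emR Z^0)_t)=-g(\Phi(Z^0)_t)$. Hence
\begin{equation}\label{e:zero}
\EE\big[g(w^0_t)\,\big|\,\fF_s\big]=0\;.
\end{equation}

For the other term in \eqref{e:key}, It\^o's isometry gives
\[
\EE\big[Z^0(t,x)Z^1(t,x')\,\big|\,\fF_s\big]=\sigma^2\delta\,(aa')(\delta\theta_s)\int_0^L\!\!\int_\RR y\,k_r(x,y)k_r(x',y)\,\md y\,\md r\;.
\]
Consequently
\begin{equation}\label{e:cov}
\EE\big[2Q(Z^0_t,Z^1_t)\,\big|\,\fF_s\big]=\sigma^2\delta\,(aa')(\delta\theta_s)\int_0^LI(r)\,\md r\;,
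\end{equation}
where
\begin{equation}\label{e:I}
I(r)=2\int_\RR y\,Q\big(k_r(\cdot,y),k_r(\cdot,y)\big)\,\md y\;.
\end{equation}
The bound $|Q(h,h)|\lesssim\br{h^2,\phi+|\phi'|}$ and Lemma~\ref{lem:kernel} give $|I(r)|\lesssim\|H_r\|_{\lL^2}^2$. So $I$ is integrable on $\RR^+$ by \eqref{e:H}. Its integral equals $-\alpha_2$, by the computation in Lemma~\ref{lem:alpha}. As $L\to\infty$ and $\nu\to0$, the estimate \eqref{e:drift} follows from \eqref{e:key}, \eqref{e:zero} and \eqref{e:cov}. \qed

\section{Staying close to $\mM$ -- proof of Theorem~\ref{thm:close}}\label{sec:close}

\begin{lem}\label{lem:sup}
For $n\ge8$ and $S>0$, we have $\EE\sup_{[0,S]\times\RR}|Z|^n\lesssim_n\sigma^nS/\delta$.
\end{lem}

\begin{proof}
Following \cite{DPKZ87}, set
\[
Y(s,x)=\sigma\int_0^s\!\!\int_\RR(s-r)^{-1/5}k_{s-r}(x,y)\,b(r,y)\,\hW(\md r,\md y)\;.
\]
The semigroup property and the stochastic Fubini theorem give
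\[
Z(t,x)=\frac{\sin(\pi/5)}\pi\int_0^t\!\!\int_\RR(t-s)^{-4/5}k_{t-s}(x,y)\,Y(s,y)\,\md y\,\md s\;.
\]
Let $\rho=n/(n-1)$. Since $\rho\le\frac87$, we have $\frac45\rho+\frac{\rho-1}2<1$. H\"older's inequality and \eqref{e:H} therefore give
\[
\sup_{[0,S]\times\RR}|Z|\lesssim\|Y\|_{\lL^n([0,S]\times\RR)}\;.
\]
The measure $r^{-2/5}H_r(z)^2\,\md z\,\md r$ is finite, again by \eqref{e:H}. By the BDG and Jensen inequalities,
\[
\EE|Y(s,x)|^n\lesssim\sigma^n\,\EE\int_0^s\!\!\int_\RR r^{-2/5}H_r(z)^2\,|b(s-r,x-z)|^n\,\md z\,\md r\;.
\]
Now integrate over $x\in\RR$ and $s\in[0,S]$, using that $\|b_r\|_{\lL^n}^n=\|a\|_{\lL^n}^n/\delta$ for every $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:close}]
Let $S=\eps^{-N}$. By Lemma~\ref{lem:sup}, the event $\{\sup_{[0,S]\times\RR}|Z|\le\eta/2\}$ fails with probability $\lesssim\eps^{n\kappa-N-1/2}$. This is $\lesssim\eps^{N'}$ for large $n$.

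On this event, Proposition~\ref{prop:Phi} gives $|\Phi(Z)|\le\eta/2+C\eta^2\le\eta$ on $[0,S]\times\RR$. The clipping is then inactive, so $\Phi(Z)$ solves $h=Z+\Gamma(h)$ on $[0,S]$. By Lemma~\ref{lem:frame}, $w$ is another bounded solution of this equation. By Lemma~\ref{lem:kernel}, the bounded function $d(t)=\|w_t-\Phi(Z)_t\|_{\lL^\infty}$ satisfies
\[
d(t)\le K\int_0^t(t-r)^{-1/2}d(r)\,\md r\;,\qquad t\le S\;,
\]
with a finite random constant $K$. Hence $d=0$, and $\|u_\eps[t]-m_{\theta_t}\|_{\lL^\infty}=\|w_t\|_{\lL^\infty}\le\eta$ for all $t\le S$.
\end{proof}

\appendix

\section{The constants}\label{sec:constants}

\begin{lem}\label{lem:alpha}
The time integral in \eqref{e:alpha} converges, and the function $I$ of \eqref{e:I} satisfies $\int_0^\infty I(t)\,\md t=-\alpha_2$.
\end{lem}

\begin{proof}
Let $\psi_t=e^{-t\aA}\phi'$. Since $\br{\phi',m'}=0$, it decays exponentially in $\lL^2$. Differentiating $\aA\phi=0$ in $x$ gives $\aA\phi'=f''(m)m'\phi$. Fix $y$, and write $p=p_t(\cdot,y)$ and $k=k_t(\cdot,y)=p-(1-e^{-t})\phi(y)m'$. Then
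\[
\ell(k)=e^{-t}\phi(y)\;,\qquad\br{k,\phi'}=\psi_t(y)\;,\qquad\ell\big(f''(m)m'p\big)=-\partial_t\psi_t(y)\;.
\]
Also $\ell\big(f''(m)(m')^2\big)=0$ by parity. Therefore
\[
2Q(k,k)=\ell\big(f''(m)k^2\big)+2\ell(k)\br{k,\phi'}=\ell\big(f''(m)p^2\big)+2\phi(y)\,\partial_t\big[(1-e^{-t})\psi_t(y)\big]\;.
\]
Multiply by $y$ and integrate over $y\in\RR$ and $t\in[0,S]$. The last term contributes $2(1-e^{-S})\int y\phi(y)\psi_S(y)\,\md y$, which tends to zero as $S\to\infty$. What remains is the integral in \eqref{e:alpha}.
\end{proof}

\begin{rmk}
The constants in \cite[Theorem~2.2]{XZZ24} are defined as $\|D\zeta(m)\|_{\lL^2}$ and $\int yD^2\zeta(y,y;m)\,\md y$, where $m_{\zeta(v)}$ is the limit of the noiseless flow started at $v$. We check that they agree with \eqref{e:alpha}.

Start the noiseless equation from $m+h$, with $\|h\|_{\lL^\infty}$ small, and take $\theta_0=0$. The proof of Lemma~\ref{lem:frame} gives
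\[
w=X+\Gamma(w)\;,\qquad X_t=e^{-t\bB}h\;,\qquad\theta_t=\ell(w_t)-\ell(h)-\int_0^tg(w_r)\,\md r\;.
\]
By Lemma~\ref{lem:kernel}, $|X_t|\le C\|h\|_{\lL^\infty}e^{-\lambda t}$. With $\eta=2C\|h\|_{\lL^\infty}$, we get $w=\Phi(X)$ as in Section~\ref{sec:close}. The bound \eqref{e:pointwise} shows that $\Gamma\circ\chi$ is also $O(\eta)$-Lipschitz for the norm $\sup_te^{\lambda t}\|\cdot\|_{\lL^\infty}$. Hence $|w_t-X_t|\lesssim\|h\|_{\lL^\infty}^2e^{-\lambda t}$, and
\[
\zeta(m+h)=\lim_{t\to\infty}\theta_t=-\ell(h)-\int_0^\infty Q\big(e^{-t\bB}h,e^{-t\bB}h\big)\,\md t+O\big(\|h\|_{\lL^\infty}^3\big)\;.
\]
Thus $D\zeta(m)=-\phi$, and $D^2\zeta(m)$ has the kernel $-2\int_0^\infty Q\big(k_t(\cdot,y_1),k_t(\cdot,y_2)\big)\,\md t$. The two constants are therefore $\|\phi\|_{\lL^2}=\alpha_1$ and $-\int_0^\infty I=\alpha_2$.

The explicit expression for $\alpha_2$ displayed in \cite[Theorem~2.2]{XZZ24} has the prefactor $\|m'\|_{\lL^2}^{-1}$. This appears to be a misprint for $\|m'\|_{\lL^2}^{-2}$, which is also what the formula for $D^2\zeta$ in that paper gives.
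\end{rmk}

\begin{thebibliography}{BBDMP98}

\bibitem[BB98]{BB98}
S.~Brassesco and P.~Butt\`a.
Interface fluctuations for the $D=1$ stochastic Ginzburg-Landau equation with nonsymmetric reaction term.
\emph{J. Stat. Phys.} \textbf{93} (1998), 1111--1142.

\bibitem[BBDMP98]{BBDMP98}
S.~Brassesco, P.~Butt\`a, A.~De~Masi and E.~Presutti.
Interface fluctuations and couplings in the $D=1$ Ginzburg-Landau equation with noise.
\emph{J. Theoret. Probab.} \textbf{11} (1998), 25--80.

\bibitem[BDMP95]{BDMP95}
S.~Brassesco, A.~De~Masi and E.~Presutti.
Brownian fluctuations of the interface in the $D=1$ Ginzburg-Landau equation with noise.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{31} (1995), 81--118.

\bibitem[DPKZ87]{DPKZ87}
G.~Da~Prato, S.~Kwapie\'n and J.~Zabczyk.
Regularity of solutions of linear stochastic equations in Hilbert spaces.
\emph{Stochastics} \textbf{23} (1987), 1--23.

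\bibitem[EFHP26]{EFHP26}
A.~Etheridge, R.~Forien, T.~Hughes and S.~Penington.
Fluctuations for fully pushed stochastic fronts.
arXiv:2604.00128.

\bibitem[Fun95]{Fun95}
T.~Funaki.
The scaling limit for a stochastic PDE and the separation of phases.
\emph{Probab. Theory Related Fields} \textbf{102} (1995), 221--288.

\bibitem[HH20]{HH20}
C.~H.~S.~Hamster and H.~J.~Hupkes.
Travelling waves for reaction-diffusion equations forced by translation invariant noise.
\emph{Physica D} \textbf{401} (2020), 132233. arXiv:1906.01844.

\bibitem[KS14]{KS14}
J.~Kr\"uger and W.~Stannat.
Front propagation in stochastic neural fields: a rigorous mathematical framework.
\emph{SIAM J. Appl. Dyn. Syst.} \textbf{13} (2014), 1293--1310. arXiv:1406.2675.

\bibitem[KS17]{KS17}
J.~Kr\"uger and W.~Stannat.
A multiscale-analysis of stochastic bistable reaction-diffusion equations.
\emph{Nonlinear Anal.} \textbf{162} (2017), 197--223. arXiv:1701.01688.

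\bibitem[Sta13]{Sta13}
W.~Stannat.
Stability of travelling waves in stochastic Nagumo equations.
arXiv:1301.6378.

\bibitem[XZ25]{XZ25}
W.~Xu and S.~Zhou.
Interface fluctuations for $1$D stochastic Allen-Cahn equation -- singular regime.
arXiv:2508.15319.

\bibitem[XZZ24]{XZZ24}
W.~Xu, W.~Zhao and S.~Zhou.
Interface fluctuations for $1$D stochastic Allen-Cahn equation revisited.
arXiv:2402.19070.

\end{thebibliography}

\end{document}
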